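\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\vtet}{{v_{\rm tet}}}
\newcommand{\cut}{{\backslash\backslash}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Antiprisms and volumes of weaving knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Champanerkar, Kofman and Purcell proved asymptotically sharp bounds on the volumes of weaving knots. We give a short proof, with a better lower bound, that uses neither angle structures nor Dehn filling. The main observation is that the checkerboard polyhedron of a weaving knot is a stack of right-angled antiprisms, and so has regular faces.
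\end{abstract}

\maketitle

\section{Introduction}

How much hyperbolic volume can a link with a given number of crossings have? By an argument of D.~Thurston, each crossing accounts for at most $\voct\approx 3.66386$, the volume of the regular ideal octahedron. For alternating links, the general lower bound of Lackenby~\cite{lackenby}, as sharpened by Agol, Storm and Thurston~\cite{ast}, guarantees at best half of this amount.

The \emph{weaving knot} $W(p,q)$ is the closure of the alternating braid $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{p-1}^{\pm1})^q$. It has $(p-1)q$ crossings, and we keep the name when it has several components. X.-S.~Lin proposed these knots as candidates for the largest volume per crossing. Champanerkar, Kofman and Purcell supported his proposal with the following estimate, in which $\vtet\approx 1.01494$ is the volume of the regular ideal tetrahedron.

\begin{theorem}[{\cite[Theorem~1.1]{ckp:weaving}}]\label{thm:main}
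For $p\geq 3$ and $q\geq 7$,
\[
\voct\,(p-2)\,q\left(1-\frac{(2\pi)^2}{q^2}\right)^{3/2} \leq\ \vol(W(p,q))\ <\ (\voct\,(p-3)+4\vtet)\,q.
\]
\end{theorem}

Their proof drills out the braid axis, shows that the result is hyperbolic, and finds an angle structure on a triangulation of it. They then exclude a maximum of volume on the boundary of the space of angle structures, apply the Casson--Rivin theorem~\cite{rivin}, and restore the axis using a slope length estimate and the Dehn filling inequality of~\cite{fkp}. They also determine a geometric limit of weaving knots, which we do not discuss.

We work in the knot complement itself and need none of these steps. The result is stronger. Let $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$ be the Lobachevsky function.

\begin{theorem}\label{thm:strong}
For $p\geq 3$ and $q\geq 3$,
\[
4(p-2)\,q\left[\Lambda\Big(\frac{\pi}{4}+\frac{\pi}{2q}\Big)+\Lambda\Big(\frac{\pi}{4}-\frac{\pi}{2q}\Big)\right] \leq\ \vol(W(p,q))\ <\ (\voct\,(p-3)+4\vtet)\,q.
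\]
\end{theorem}

For example, when $q=7$ the coefficient of $(p-2)q$ in the lower bound rises from about $0.31$ to about $3.46$.

For the upper bound, we cone the faces of the diagram to a fixed point of the holonomy of the braid axis. For the lower bound, we observe that the diagram is the $1$--skeleton of a stack of $p-2$ right-angled ideal antiprisms. All faces of the stack are regular, so two copies of it glue isometrically to form the complement of a checkerboard surface. The volume of that complement is therefore known exactly, and one application of the Agol--Storm--Thurston inequality finishes the proof. This general inequality, which rests on Perelman's work, is the one deep result we quote besides the hyperbolicity of alternating links.

The closest earlier work is the ``double guts'' method of Champanerkar, Kofman and Purcell~\cite{ckp:gmax, ckp:right}, based on ideas of Agol. By cutting and doubling along both checkerboard surfaces in turn, and analyzing the essential annuli at each stage, they bound the volume of any hyperbolic alternating link below by volumes of right-angled polyhedra. In~\cite{ckp:right} they compute this bound for weaving knots by a recursion. Our lower bound is the same quantity in closed form, but we do not use their theorem. The regularity of the faces removes both the second cut and the analysis of annuli.

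\subsection{Acknowledgements}
Several other ideas are borrowed. Bipyramids over the faces of a diagram are used in~\cite{ckp:weaving} and by Adams~\cite{adams}; both papers remove two of the bipyramids by drilling. Lemma~\ref{lem:oct} is a signed form of a known inequality \cite[Theorem~2.1]{adams}. Sending vertices to the fixed point of a holonomy is W.~Thurston's spinning construction, and the right-angled antiprism is also his~\cite{thurston}. A stack of two antiprisms appears, for a different family of links, in~\cite{rv}. Regular-faced polyhedra are glued along \emph{all} their faces to build link complements in \cite[Example~6.8.11]{thurston} and in~\cite{ar, gan}.

\section{Polyhedral decomposition of weaving knots}\label{sec:upper}

In this section we describe the checkerboard polyhedra and prove the upper bound. Fix $p,q\geq 3$, let $X=S^3-W(p,q)$, and let $G\subset S^2$ be the graph of the closed braid diagram.

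The $q$ crossings coming from $\sigma_k$ form the $k$th \emph{row} of vertices of $G$, for $1\leq k\leq p-1$. Consecutive rows are joined by a zigzag cycle of length $2q$, and the first and last rows each carry a cycle of length $q$. Thus the faces of $G$ are two $q$--gons, which we call the \emph{bases}, together with $2q$ triangles and $(p-3)q$ quadrilaterals. The words triangle and quadrilateral will never refer to a base.

The diagram is connected, reduced, prime and alternating, and is not that of a $(2,n)$ torus link. So $X=\HH^3/\Gamma$ is hyperbolic~\cite{menasco}, and its white and shaded checkerboard surfaces are essential~\cite{mt}. These surfaces cut $X$ into two topological ideal polyhedra $P_+$ and $P_-$, which are mirror images with $1$--skeleton $G$. To recover $X$, one glues each face of $P_+$ to the corresponding face of $P_-$ after rotating it by one step~\cite{menasco:polyhedra, lackenby}.

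We use the upper half-space model. For four points of $\overline{\HH}{}^3=\HH^3\cup\partial\HH^3$, let $V(x_0,x_1,x_2,x_3)$ be the signed volume of the geodesic tetrahedron they span. It is zero if two of the points coincide. If $xyz$ is a triangle in $\CC$ with angles $\alpha,\beta,\gamma$, then
\[
V(\infty,x,y,z)=\pm\big(\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)\big),
\]
where we choose orientations so that counterclockwise triangles have the plus sign. The sum in parentheses is strictly concave on the set of angle triples, and it attains its maximum $\vtet$ only for the equilateral triangle; see~\cite{fg}. Also $\Lambda(\pi/2)=0$ and $8\Lambda(\pi/4)=\voct$.

The next lemma is the standard straightening principle (compare \cite[Chapter~6]{thurston} and~\cite{francaviglia}).

\begin{lemma}\label{lem:straight}
Take a finite triangulation of $X$ with ideal and interior vertices, and lift it to $\HH^3$. Map the vertices $\Gamma$--equivariantly to $\overline{\HH}{}^3$, sending each ideal vertex to its parabolic fixed point. Then $\vol(X)$ is the sum of $V$ over one lift of each tetrahedron, oriented as in $X$.
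\end{lemma}

\begin{proof}
The function $V$ is a cocycle: it is alternating and $\Gamma$--invariant, and it vanishes on the boundary of any $4$--simplex. So the sum does not change if we subdivide, or move the images of the interior vertices. We may thus assume that each tetrahedron has at most one ideal vertex, and that all interior vertices go to $\HH^3$. The resulting piecewise geodesic map $X\to X$ is properly homotopic to the identity, so it has degree one.
\end{proof}

\begin{lemma}\label{lem:oct}
For any $b,v_1,v_2,v_3,v_4\in\partial\HH^3$, with $v_5=v_1$,
\[
\sum_{i=1}^4 V(\infty,b,v_i,v_{i+1})\leq\voct.
\]
Equality holds only if $v_1v_2v_3v_4$ is a counterclockwise square in $\CC$.
\end{lemma}

\begin{proof}
If some term is not positive, the sum is at most $3\vtet<\voct$. Otherwise the four triangles $b\,v_iv_{i+1}$ are counterclockwise, so their angles $\theta_i$ at $b$ add up to $2\pi$. List the angles of each triangle twice, as $(\theta_i,\alpha_i,\beta_i)$ and $(\theta_i,\beta_i,\alpha_i)$. These eight triples have mean $(\pi/2,\pi/4,\pi/4)$. By strict concavity the sum is at most $8\Lambda(\pi/4)$, with equality only if every triple equals the mean.
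\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:strong}]
Cone each of $P_+$ and $P_-$ from an interior point. The two cones over a face form a bipyramid. Over a triangle this consists of two tetrahedra. Over any other face, with $n$ sides, divide it into $n$ tetrahedra around an edge joining the two apexes. This triangulates $X$.

Fix a lift $\widetilde P_+$ of $P_+$. Its neighbors across its two bases are lifts of $P_-$, say $\widetilde P_-$ and $g\widetilde P_-$ with $g\in\Gamma$. Conjugate $\Gamma$ so that $g(\infty)=\infty$. For each $\gamma\in\Gamma$, send the cone points of both $\gamma\widetilde P_+$ and $\gamma\widetilde P_-$ to $\gamma(\infty)$.

Now apply Lemma~\ref{lem:straight}, summing over the bipyramids on the faces of $\widetilde P_+$. Each has an apex at $\infty$. Those on the bases have \emph{both} apexes at $\infty$, and contribute zero. Each triangle contributes at most $2\vtet$, and each quadrilateral at most $\voct$ by Lemma~\ref{lem:oct}. Hence
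\[
\vol(X)\leq 4q\,\vtet+(p-3)\,q\,\voct.
\]

Suppose equality holds. Then the vertices of each triangle and quadrilateral of $\widetilde P_+$ form a counterclockwise regular polygon in $\CC$. If $p\geq4$, the four angles at a vertex of the second row must add up to a multiple of $2\pi$. But their sum is $5\pi/3$ for $p=4$, and $11\pi/6$ for $p\geq5$. If $p=3$, three triangles meet at each vertex of a base, with total angle $\pi$. The sides of that base then advance along a straight line and cannot close up. So the inequality is strict.
\end{proof}

\section{Antiprisms and lower volume bounds}\label{sec:lower}

We now give $P_\pm$ a right-angled shape. An ideal polygon is \emph{regular} if some isometry advances each of its vertices to the next. Every ideal triangle is regular.

By \cite[Example~6.8.7]{thurston}, there is a right-angled ideal \emph{antiprism} $A_q$, bounded by two regular $q$--gonal bases and a band of $2q$ triangles, and
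\begin{equation}\label{eq:antiprism}
\vol(A_q)=2q\left[\Lambda\Big(\frac{\pi}{4}+\frac{\pi}{2q}\Big)+\Lambda\Big(\frac{\pi}{4}-\frac{\pi}{2q}\Big)\right].
\end{equation}
Explicitly, with $\theta=\pi/q$, its vertices are $e^{(2j+1)i\theta}$ and $(\sec\theta+\tan\theta)\,e^{2ji\theta}$ for $0\leq j<q$. To check~\eqref{eq:antiprism}, cone from $\infty$. The bases cancel, and for each choice of sign the triangles give $q$ tetrahedra with angles $(\frac{\pi}{2}\mp\theta,\ \frac{\pi}{4}\pm\frac{\theta}{2},\ \frac{\pi}{4}\pm\frac{\theta}{2})$.

\begin{lemma}\label{lem:stack}
The graph $G$ is the $1$--skeleton of a right-angled ideal polyhedron $P$ with regular faces and volume $(p-2)\,\vol(A_q)$.
\end{lemma}

\begin{proof}
Reflect $A_q$ in one base, reflect the new copy in its other base, and continue until there is a stack $P$ of $p-2$ copies. Along each edge of a shared base, two right angles add up to $\pi$. So that edge disappears, and two triangles merge into a quadrilateral. The surviving edges are right-angled. They form $p-2$ zigzags and the two end cycles, which is the graph $G$.

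The bases and triangles of $P$ are regular. Each quadrilateral is the double of an ideal triangle along one side. So is the regular ideal quadrilateral, and all such doubles are congruent.
\end{proof}

Let $S$ be the shaded checkerboard surface. Write $X\cut S$ for $X$ cut open along $S$, and $D(X\cut S)$ for the double of this manifold along its boundary.

\begin{lemma}\label{lem:double}
The manifold $D(X\cut S)$ has a complete hyperbolic structure of volume $4\,\vol(P)$.
\end{lemma}

\begin{proof}
The manifold $X\cut S$ consists of $P_+$ and $P_-$ glued along their white faces only. So its double consists of four polyhedra, with white faces glued by one-step rotations and shaded faces glued by the identity. Give each polyhedron the shape of $P$ or its mirror image. Since the faces are regular, all the gluings are realized by isometries.

Every edge of $P$ lies on one white face and one shaded face. Hence the edges are identified in pairs in $X\cut S$, and in fours in the double, with total angle $2\pi$.

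A small horosphere about a vertex of $P$ meets $P$ in a Euclidean rectangle. Its two white sides are opposite, so they have equal length. Choose the horospheres so that this length is the same small number $\epsilon$ at every vertex. A corner of an ideal polygon is cut off by exactly one horocyclic arc of length $\epsilon$, so the white gluings match up the white sides of the rectangles. The shaded gluings, being the identity, match up the shaded sides. Thus there is no shearing along the edges, and the rectangles close up into horospherical cross-sections of all the ends. This gives a complete hyperbolic structure.
\end{proof}

In the next statement $\|\cdot\|$ is the Gromov norm. The surface may be one-sided, in which case essential means that the boundary of its regular neighborhood is essential.

\begin{theorem}[{Agol--Storm--Thurston \cite[Theorem~9.1]{ast}}]\label{thm:ast}
If $\Sigma$ is a properly embedded essential surface in an orientable hyperbolic $3$--manifold $N$ of finite volume, then
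\[
\vol(N)\geq\tfrac12\,\vtet\,\|D(N\cut\Sigma)\|.
\]
\end{theorem}

When the double is complete hyperbolic of finite volume, the right side is half its volume, by the Gromov--Thurston theorem \cite[Chapter~6]{thurston}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:strong}]
By Theorem~\ref{thm:ast} and Lemmas~\ref{lem:double} and~\ref{lem:stack},
\[
\vol(X)\ \geq\ \tfrac12\,\vol(D(X\cut S))\ =\ 2\,\vol(P)\ =\ 2(p-2)\,\vol(A_q).
\]
Now substitute~\eqref{eq:antiprism}.
\end{proof}

It remains to compare the two lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is part of Theorem~\ref{thm:strong}. For the lower bound, put $f(t)=4\Lambda(\frac{\pi}{4}+t)+4\Lambda(\frac{\pi}{4}-t)$, so that $\vol(W(p,q))\geq(p-2)\,q\,f(\frac{\pi}{2q})$. We have $f(0)=\voct$ and $f'(0)=0$. Since $\Lambda''=-\cot$,
\[
f''(t)=-\frac{8}{\cos 2t}\geq-16\qquad\text{for } 0\leq t\leq\frac{\pi}{6}.
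\]
Hence $f(t)\geq\voct-8t^2$ on this interval. If $q\geq7$, then $x=(2\pi)^2/q^2$ lies in $(0,1)$, and
\[
f\Big(\frac{\pi}{2q}\Big)\ \geq\ \voct-\frac{x}{2}\ \geq\ \voct\,(1-x)\ \geq\ \voct\,(1-x)^{3/2}.\qedhere
\]
\end{proof}

\begin{remark}
The lower bound in Theorem~\ref{thm:strong} is attained by the Borromean rings $W(3,3)$ and by $W(4,4)$. There $P$ is the octahedron and the cuboctahedron respectively, and two copies of $P$ give the complete structure on $X$ itself; see~\cite{gan}. In general the shaded sides of the rectangles in Lemma~\ref{lem:double} have different lengths, which is why we apply the rotations to faces of one color only.
\end{remark}

\end{document}
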